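\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\minc}{\mathit{min}}
\newcommand{\maxc}{\mathit{max}}
\newcommand{\fon}{\mathrm{FO}(A,\minc,\maxc,N)}
\newcommand{\da}{\dagger}
\newcommand{\sdp}{\mathbin{**}}

\begin{document}

\title{A Short Proof of the Algebraic Characterisation of First-Order Logic with Neighbour}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manuel and Nevatia showed that first-order logic with the neighbour relation defines exactly the word languages recognised by locally hermitian semidirect products of an aperiodic commutative and a locally trivial involution semigroup. We give a short proof. To recognise a definable language we use square matrices, with transposition as the involution. The locally hermitian identity then holds because transposition fixes the diagonal. In the other direction, one counting lemma handles both semidirect products and formulas. The algebraic argument is valid over every involutory alphabet.
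\end{abstract}

\section{Introduction}

This paper simplifies the proof of the algebraic characterisation, due to Manuel and Nevatia \cite{MN}, of \emph{first-order logic with neighbour}. The logic, written $\fon$, speaks about the positions of a nonempty word over a finite alphabet $A$. Besides equality it has a predicate $P_a$ for the positions carrying each letter $a$, constants $\minc$ and $\maxc$ for the first and last position, and the relation $N(x,y)$, which means $|x-y|=1$. For instance,
\[
P_a(\minc)\wedge\forall x\,\bigl(P_b(x)\to\exists y\,(N(x,y)\wedge P_a(y))\bigr)
\]
says that the word starts with $a$ and that every $b$ is next to an $a$.

With the successor relation in place of $N$, one obtains the locally threshold testable languages \cite{Thomas,BP}, in which membership depends on the two ends of a word and on bounded counts of its short factors. With $N$, factors can only be counted up to reversal. Write $w^\da$ for the reverse of $w$. Let $\sharp(w,v)$ be the number of occurrences of $v$ as a factor of $w$, and put
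\begin{equation}\label{eq:count}
\sharp^\da(w,v)=
\begin{cases}
\sharp(w,v)+\sharp(w,v^\da) & \text{if } v\ne v^\da,\\
\sharp(w,v) & \text{if } v=v^\da.
\end{cases}
\end{equation}
We write $i=^m j$ when $\min(i,m)=\min(j,m)$. This equivalence is compatible with addition.

\begin{definition}\label{def:equiv}
For $k,m>0$ and $w,w'\in A^+$, let $w\approx^m_k w'$ hold if $w=w'$, or if
\begin{enumerate}
\item both words have length at least $k$,
\item they agree on their first $k-1$ letters and on their last $k-1$ letters, and
\item $\sharp^\da(w,v)=^m\sharp^\da(w',v)$ whenever $1\le|v|\le k$.
\end{enumerate}
A union of $\approx^m_k$-classes, for some $k$ and $m$, is called a \emph{weakly locally-reversible threshold testable} (wLRTT) language.
\end{definition}

For example, $c^kabc^k\approx^m_k c^kbac^k$, so $c^*abc^*$ is not wLRTT. The characterisation is as follows; its algebraic terms are defined in Section~\ref{sec:defs}.

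\begin{theorem}[{\cite[Theorems 1 and 2]{MN}}]\label{thm:main}
For $L\subseteq A^+$ the following are equivalent.
\begin{enumerate}
\item $L$ is definable in $\fon$.
\item $L$ is wLRTT.
\item $L$ is recognised by a locally hermitian semidirect product $S\sdp T$ of finite involution semigroups, with $S$ aperiodic and commutative and $T$ locally trivial.
\end{enumerate}
The equivalence of (2) and (3) holds over every involutory alphabet.
\end{theorem}

\paragraph*{Our results}
We prove Theorem~\ref{thm:main} in full. The only outside result used is Hanf's locality theorem, which is needed for (1)$\Rightarrow$(2) alone, as in the earlier proof.

The main change is in (2)$\Rightarrow$(3). In \cite{MN}, $S$ is built from multisets of words with a marked letter. These words are divided into zeros and non-zeros for the action, and the locally hermitian identity is imposed by a congruence that treats the two kinds differently. We need none of this. Our $S$ is the set of \emph{all} square matrices of a fixed size over a monoid of counters, and the identity holds automatically. Letting each position read in both directions then makes a single matrix entry hold the factor counts \eqref{eq:count}, with no boundary terms.

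The implications (3)$\Rightarrow$(2) and (1)$\Rightarrow$(2) become two instances of one lemma on colouring positions. For the first of them, a suitable choice of idempotent puts each summand of the semidirect product directly in the form to which the locally hermitian identity applies.

\paragraph*{Related work}
The neighbour logic was introduced by Gastin, Manuel and Govind \cite{GMG}, who proved the equivalence of (1) and (2) for the logic without constants. Our treatment of that equivalence follows theirs. Locally hermitian products are from \cite{MN}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. Like that proof, we use the usual semigroup of prefixes and suffixes for $T$, and we owe to it the idea of reversing a summand by inserting an idempotent and its involute. Our matrices are a variant of the block product of Rhodes and Tilson \cite{RT}, whose use for counting in logic is standard \cite{Straubing,TT}. The new observation is that, with transposition, this construction is already locally hermitian. Lemma~\ref{lem:li} is classical (see \cite{Pin}), and we include its proof.

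\paragraph*{Organisation of the paper}
Section~\ref{sec:defs} fixes the definitions, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:var} derives a formulation with pseudovarieties, and Section~\ref{sec:concl} concludes.

\section{Involution Semigroups and Their Products}\label{sec:defs}

\subsection{Recognition with an Involution}

An \emph{involution semigroup}, or $\star$-semigroup, is a semigroup with a map $\star$ such that $x^{\star\star}=x$ and $(xy)^\star=y^\star x^\star$. A morphism is \emph{involutory} if it commutes with the involutions.

An \emph{involutory alphabet} is a finite set $A$ with a map $\da\colon A\to A$ such that $a^{\da\da}=a$. The rule $(a_1\cdots a_n)^\da=a_n^\da\cdots a_1^\da$ makes $A^+$ a $\star$-semigroup, and we set $\epsilon^\da=\epsilon$ for the empty word. Equation \eqref{eq:count} and Definition~\ref{def:equiv} apply unchanged. An ordinary alphabet is the case where $\da$ fixes every letter. A $\star$-semigroup \emph{recognises} $L\subseteq A^+$ if $L$ is the inverse image of one of its subsets under an involutory morphism from $A^+$.

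\subsection{Locally Hermitian Products}

Let $(S,+,\star)$ and $(T,\cdot,\diamond)$ be finite $\star$-semigroups. Suppose that $T$ acts on $S$ on the left and on the right, by endomorphisms of $(S,+)$, and that $(ts)t'=t(st')$. The action is \emph{involutory} if $(st)^\star=t^\diamond s^\star$ for all $s\in S$ and $t\in T$. Applying this to $s^\star$ and $t^\diamond$ gives $(ts)^\star=s^\star t^\diamond$, and hence
\begin{equation}\label{eq:inv}
(tst')^\star=t'^{\diamond}s^\star t^\diamond .
\end{equation}
For such an action, the \emph{semidirect product} $S\sdp T$ is the set $S\times T$ with multiplication
\[
(s,t)(s',t')=(st'+ts',\,tt')
\]
and involution $(s,t)\mapsto(s^\star,t^\diamond)$. This map reverses products because $(st'+ts')^\star=s'^{\star}t^\diamond+t'^{\diamond}s^\star$.

\begin{definition}
An involutory action, and the product it defines, are \emph{locally hermitian} if
\begin{equation}\label{eq:lh}
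ese^\diamond=es^\star e^\diamond
\end{equation}
for every $s\in S$ and every idempotent $e\in T$.
\end{definition}

The semigroup $S$ is \emph{aperiodic} if, for some $m>0$, the sum of $m$ copies of any element equals the sum of $m+1$ copies. The semigroup $T$ is \emph{locally trivial} if $ete=e$ for every $t\in T$ and every idempotent $e\in T$.

We write an involutory morphism $h\colon A^+\to S\sdp T$ as $h(w)=(\sigma(w),\tau(w))$. Then $\tau$ is an involutory morphism, $\sigma(a^\da)=\sigma(a)^\star$, and induction on $n$ gives
\begin{equation}\label{eq:sum}
\sigma(a_1\cdots a_n)=\sum_{i=1}^n\tau(a_1\cdots a_{i-1})\,\sigma(a_i)\,\tau(a_{i+1}\cdots a_n).
\end{equation}
Here and below, factors $\tau(\epsilon)$ are omitted.

\section{The Characterisation of FO with Neighbour}\label{sec:proof}

Propositions~\ref{prop:build} and~\ref{prop:conv} prove the equivalence of (2) and (3) over any involutory alphabet. Proposition~\ref{prop:logic} proves the equivalence of (1) and (2).

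\subsection{Counting with Matrices}

\begin{proposition}\label{prop:build}
Let $k,m>0$. There are a locally hermitian product $S\sdp T$, with $S$ aperiodic and commutative and $T$ locally trivial, and an involutory morphism $h\colon A^+\to S\sdp T$, such that $h(w)=h(w')$ implies $w\approx^m_k w'$. Thus $h$ recognises every union of $\approx^m_k$-classes.\footnote{This is the implication that recognition requires. The corresponding step in the arXiv version of \cite{MN} argues the opposite one.}
\end{proposition}

\begin{proof}
Let $[x]$ be the word $x$ cut to its first $k$ letters, so that $[x]=x$ if $|x|\le k$. Note that $[xy]$ depends only on $[x]$ and $[y]$.

\emph{The semigroups.} Identify $u,u'\in A^+$ when $[u]=[u']$ and $[u^\da]=[u'^{\da}]$. This is a congruence of finite index preserved by $\da$. Let $T$ be the quotient; we denote its elements by representatives. If $u$ is idempotent in $T$, then $[u]=[uu]$, which forces $|u|\ge k$. In that case $uzu$ is identified with $u$ for all $z$, so $T$ is locally trivial.

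Let $M$ consist of the vectors over $\{0,\dots,2m\}$ with one coordinate for each word $v$ with $1\le|v|\le k$, under addition capped at $2m$. Let $S$ consist of all square matrices over $M$ whose rows and columns are indexed by the words of length at most $k$, including $\epsilon$. Under entrywise addition, $S$ is finite, aperiodic and commutative. Its involution $\star$ is transposition. For $f\in S$ and any $x,y\in A^*$, we write $f(x,y)$ for the entry in row $[x]$ and column $[y]$.

\emph{The action.} Put
\[
(uf)(x,y)=f(u^\da x,y),\qquad (fu)(x,y)=f(x,uy).
\]
The right-hand sides depend on $u$ only through its class in $T$. These maps are additive, they are a left and a right action by associativity of concatenation, and they commute because they affect different arguments. The action is involutory, as both $(fu)^\star$ and $u^\da f^\star$ send $(x,y)$ to $f(y,ux)$. If $u$ is idempotent, then $|u|\ge k$, so
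\[
(ufu^\da)(x,y)=f(u^\da x,u^\da y)=f(u^\da,u^\da).
\]
This is a diagonal entry of $f$, and it does not change when $f$ is transposed. Hence \eqref{eq:lh} holds.

\emph{The morphism.} Let $\delta_v(z)$ be $1$ if $v$ is a prefix of $z$, and $0$ otherwise. For $a\in A$, define $f_a\in S$ by giving $f_a(x,y)$ the $v$-coordinate
\[
\delta_v(a^\da x)+\delta_v(ay).
\]
Since $|v|\le k$, this depends only on $[x]$ and $[y]$. Clearly $f_a^\star=f_{a^\da}$, so $h(a)=(f_a,a)$ defines an involutory morphism. By \eqref{eq:sum}, for $w=a_1\cdots a_n$ the $v$-coordinate of the entry $\sigma(w)(\epsilon,\epsilon)$ is
\begin{multline*}
\sum_{i=1}^n\Bigl(\delta_v\bigl((a_1\cdots a_i)^\da\bigr)+\delta_v(a_i\cdots a_n)\Bigr)\\
=\sharp(w,v^\da)+\sharp(w,v),
\end{multline*}
capped at $2m$. By \eqref{eq:count}, this value determines $\min(\sharp^\da(w,v),m)$. Moreover, $\tau(w)$ determines $w$ if $|w|<k$, and its first and last $k$ letters otherwise. So $h(w)$ determines the $\approx^m_k$-class of $w$.
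\end{proof}

\subsection{From Products to Counting}

Fix $k>0$ and a word of length at least $2k+1$. Its first $k$ and last $k$ positions form its \emph{border}. Every other position is \emph{inner}, and is the centre of a factor of length $2k+1$, called its \emph{window}.

\begin{lemma}\label{lem:colour}
Let $w\approx^m_{2k+1}w'$ be distinct words. Suppose that their positions are coloured so that
\begin{enumerate}
\item[(a)] the two borders carry the same sequence of colours, and
\item[(b)] in both words, an inner position with window $z$ has colour $\varphi(z)$, where $\varphi$ is a map on $A^{2k+1}$ with $\varphi(z)=\varphi(z^\da)$.
\end{enumerate}
Then, for each colour, the numbers of positions of that colour in $w$ and in $w'$ are related by $=^m$.
\end{lemma}

\begin{proof}
Colour $c$ occurs $b_c+\sum_z\sharp^\da(w,z)$ times in $w$. Here $b_c$ counts its occurrences in the border, and $z$ runs over one member of each set $\{z,z^\da\}$ with $\varphi(z)=c$. Passing to $w'$ preserves each term up to $=^m$, and so preserves the sum up to $=^m$.
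\end{proof}

\begin{lemma}\label{lem:li}
Let $\tau\colon A^+\to T$ be a morphism to a finite locally trivial semigroup, and let $k=|T|+1$. If two words $z,z'$ of length at least $k$ agree on their first $k$ letters and on their last $k$ letters, then $\tau(z)=\tau(zz')=\tau(z')$. In particular, $\tau(z)$ is idempotent.
\end{lemma}

\begin{proof}
By the pigeonhole principle, any word $x$ of length $k$ factors as $x_1x_2x_3$ with $x_1,x_2$ nonempty and $\tau(x_1)=\tau(x_1x_2)$. So $\tau(x)=\tau(x_1)\,e\,\tau(x_3)$, where $e$ is the idempotent power of $\tau(x_2)$. Local triviality gives, for all $y\in A^*$,
\[
\tau(xyx)=\tau(x_1)\,e\,\tau(x_3yx_1)\,e\,\tau(x_3)=\tau(x).
\]
Taking for $x$ the common prefix of $z$ and $z'$ yields $\tau(zz')=\tau(z')$. Taking the common suffix yields $\tau(zz')=\tau(z)$.
\end{proof}

\begin{proposition}\label{prop:conv}
Let $S\sdp T$ be locally hermitian, with $S$ aperiodic and commutative and $T$ locally trivial. Every language it recognises is wLRTT.
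\end{proposition}

\begin{proof}
Let $h=(\sigma,\tau)\colon A^+\to S\sdp T$ be an involutory morphism. Take $k=|T|+1$, and take $m$ from the aperiodicity of $S$. Let $w\approx^m_{2k+1}w'$ be distinct words. We show that $h(w)=h(w')$.

Lemma~\ref{lem:li} gives $\tau(w)=\tau(w')$. Colour each position of either word by its summand in \eqref{eq:sum}. As $S$ is commutative, the sum depends only on the multiplicities of the colours, and by aperiodicity only on their $=^m$-classes. So it remains to check the hypotheses of Lemma~\ref{lem:colour}.

(a) The words agree on their first $2k$ and last $2k$ letters. For $i\le k$, they therefore agree up to position $i$, and their parts after position $i$ have the same image under $\tau$ by Lemma~\ref{lem:li}. Thus their $i$th summands coincide. The last $k$ positions are symmetric.

(b) Let $p$ and $q$ be the common prefix and suffix of length $k$. By Lemma~\ref{lem:li}, $e=\tau(p)$ is idempotent. Consider an inner position with window $z=uav$, where $|u|=|v|=k$. The part of the word to its left begins with $p$ and ends with $u$. The part to its right begins with $v$ and ends with $q$. By Lemma~\ref{lem:li}, these parts have images $\tau(pu)$ and $\tau(vp^\da q)$. Hence the summand is
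\[
\varphi(z)=\bigl(e\,g(z)\,e^\diamond\bigr)\,\tau(q),
\quad\text{where } g(uav)=\tau(u)\sigma(a)\tau(v).
\]
Now $g(z^\da)=g(z)^\star$ by \eqref{eq:inv}, so $\varphi(z^\da)=\varphi(z)$ by \eqref{eq:lh}.
\end{proof}

\subsection{From Formulas to Counting, and Back}

In this subsection $\da$ is reversal. We view a word as an undirected path labelled by letters, and replace the constants $\minc$ and $\maxc$ by unary predicates marking its two ends. This does not affect definability. The \emph{$d$-type} of a position is the isomorphism type of the substructure formed by the positions at distance at most $d$ from it, with that position distinguished. Hanf's theorem for structures of bounded degree \cite{Hanf,FSV}, applied to these paths, reads as follows.

\begin{quote}
For each first-order sentence $\psi$ there are $d,m>0$ such that two words agree on $\psi$ whenever, for every $d$-type, their numbers of positions of that type are related by $=^m$.
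\end{quote}

\begin{proposition}\label{prop:logic}
The languages definable in $\fon$ are exactly the wLRTT languages.
\end{proposition}

\begin{proof}
Given $\psi$, take $d,m$ as above and put $k=d+1$. Let $w\approx^m_{2k+1}w'$ be distinct words, and colour each position by its $d$-type. The type of a border position is determined by the first or last $2k$ letters, which gives (a). An inner position is at distance greater than $d$ from both ends, so its type is determined by its window. Reversing the window gives an isomorphic structure, because $N$ is symmetric. This is (b). By Lemma~\ref{lem:colour} and Hanf's theorem, $w$ and $w'$ agree on $\psi$.

Conversely, for $v=b_1\cdots b_\ell$ let $\theta_v(x_1,\dots,x_\ell)$ be
\[
\bigwedge_{i<j}x_i\ne x_j\;\wedge\;\bigwedge_{i<\ell}N(x_i,x_{i+1})\;\wedge\;\bigwedge_{i\le\ell}P_{b_i}(x_i).
\]
It says that $x_1,\dots,x_\ell$ are consecutive positions, in either direction, spelling $v$. Adding $x_1=\minc$ or $x_\ell=\maxc$ and quantifying existentially defines $vA^*$ or $A^*v$. The number of tuples satisfying $\theta_v$ in $w$ is $2\sharp^\da(w,v)$ if $v$ is a palindrome of length at least $2$, and $\sharp^\da(w,v)$ otherwise. So each condition $\sharp^\da(w,v)\ge j$ is expressed by asking for $2j$ or $j$ distinct tuples. Each of the finitely many $\approx^m_k$-classes is a Boolean combination of these languages. For the singleton classes, note that $\{v\}=vA^*\setminus\bigcup_{a\in A}vaA^*$.
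\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Pseudovarieties of Involution Semigroups}\label{sec:var}

A class of finite $\star$-semigroups is a \emph{pseudovariety} if quotients, sub-$\star$-semigroups and finite direct products of its members stay in the class. The \emph{syntactic $\star$-congruence} of $L\subseteq A^+$ is the coarsest congruence that is preserved by $\da$ and has $L$ as a union of classes. The quotient by it is the \emph{syntactic $\star$-semigroup} of $L$. The usual argument now identifies the pseudovariety that \cite[Theorem 4]{MN} associates with wLRTT.

\begin{corollary}
The syntactic $\star$-semigroups of wLRTT languages, over all involutory alphabets, generate the same pseudovariety as the products in Theorem~\ref{thm:main}(3).
\end{corollary}

\begin{proof}
If an involutory morphism $h$ recognises $L$, then its kernel refines the syntactic $\star$-congruence of $L$. So the syntactic $\star$-semigroup is a quotient of the image of $h$, and Proposition~\ref{prop:build} gives one inclusion.

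For the other, regard such a product $P$ as an involutory alphabet, and let $h\colon P^+\to P$ multiply out words. The languages $h^{-1}(x)$, for $x\in P$, are wLRTT by Proposition~\ref{prop:conv}. Their syntactic $\star$-congruences intersect in the kernel of $h$. Hence $P$ embeds in the direct product of their syntactic $\star$-semigroups.
\end{proof}

The general Eilenberg-type theorem of \cite{MN} is a separate statement, which we neither use nor reprove.

\section{Conclusion}\label{sec:concl}

The locally hermitian identity has a simple meaning in the matrix construction. An idempotent and its involute present the same view on both sides of a position, so they select a diagonal entry, and transposition cannot affect it. Like the original proof, ours gives no algorithm for deciding whether a regular language is wLRTT. We do not address that question, which is raised in \cite{GMG,MN}.

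\begin{thebibliography}{10}

\bibitem{BP}
Dani\`ele Beauquier and Jean-\'Eric Pin.
\newblock Languages and scanners.
\newblock {\em Theoretical Computer Science}, 84(1):3--21, 1991.

\bibitem{FSV}
Ronald Fagin, Larry~J. Stockmeyer, and Moshe~Y. Vardi.
\newblock On monadic NP vs.\ monadic co-NP.
\newblock {\em Information and Computation}, 120(1):78--92, 1995.

\bibitem{GMG}
Paul Gastin, Amaldev Manuel, and R.~Govind.
\newblock Logics for reversible regular languages and semigroups with involution.
\newblock In {\em Developments in Language Theory}, pages 182--191, 2019. arXiv:1907.01214.

\bibitem{Hanf}
William Hanf.
\newblock Model-theoretic methods in the study of elementary logic.
\newblock In {\em The Theory of Models}, pages 132--145. North-Holland, 1965.

\bibitem{MN}
Amaldev Manuel and Dhruv Nevatia.
\newblock An algebraic characterisation of first-order logic with neighbour.
\newblock In {\em 36th Annual ACM/IEEE Symposium on Logic in Computer Science}, pages 1--13, 2021. arXiv:2105.09368.

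\bibitem{Pin}
Jean-\'Eric Pin.
\newblock {\em Varieties of Formal Languages}.
\newblock North Oxford Academic, 1986.

\bibitem{RT}
John Rhodes and Bret Tilson.
\newblock The kernel of monoid morphisms.
\newblock {\em Journal of Pure and Applied Algebra}, 62(3):227--268, 1989.

\bibitem{Straubing}
Howard Straubing.
\newblock {\em Finite Automata, Formal Logic, and Circuit Complexity}.
\newblock Birkh\"auser, 1994.

\bibitem{TT}
Pascal Tesson and Denis Th\'erien.
\newblock Logic meets algebra: the case of regular languages.
\newblock {\em Logical Methods in Computer Science}, 3(1), 2007. arXiv:cs/0701154.

\bibitem{Thomas}
Wolfgang Thomas.
\newblock Classifying regular events in symbolic logic.
\newblock {\em Journal of Computer and System Sciences}, 25(3):360--376, 1982.

\end{thebibliography}
\end{document}
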